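\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{AGtheorem}{Bilateral theorem}

\title{\textsc{Reputational Spillovers and the Geometric Mean:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kuvalekar and Sanktjohanser (2026) show that reputational bargaining between a
center and two peripheral opponents has a unique equilibrium, and they identify who gains
and who loses from the link between the two disputes. This paper gives a short proof of
their results. It rests on one identity: the center's reputation always equals the
stake-weighted geometric mean of her opponents' reputations. The identity is derived
without reference to how the priors are ordered, and it yields the whole equilibrium in a
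single formula. A separate argument removes the regularity restriction on strategies under
which uniqueness was originally proved.
\end{abstract}

\section{Introduction}

A player who bargains in public on two fronts has only one reputation to defend.
\citet{KS}, henceforth KS, study the consequences in a three-player version of the war of
attrition of \citet{AG}, henceforth AG. A center faces two peripherals, and each of the
three may be a type who never gives in. KS find that equilibrium is unique. If one
peripheral starts out more reputable than both other players, he waits until they catch up
with him. Compared with separate negotiations, he then loses, the center weakly loses, and
the other peripheral weakly gains.

The equilibrium is simple, but its known derivation is long. Each player's incentives
depend on how the three reputations are ranked. KS use ten lemmas to show that the players
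finish together, to control pauses, and to exclude rankings one at a time. They then solve
five configurations of priors separately.

This paper replaces that analysis with four short lemmas, none of which distinguishes
between configurations of priors. The useful observation is that, until the last date at
which anyone concedes, \emph{a peripheral never loses by waiting}. If he is conceding, he
is indifferent. If he is not, the other peripheral is, and the center must concede at the
full bilateral rate to keep that player indifferent. So a peripheral who has been willing
to concede once stays indifferent to the end.

Two monotone ratios then finish the argument. The first is the largest reputational lead
over the center held by a peripheral who has begun to concede. It cannot shrink, and there
is no lead at the end, so there never is one. The second is the center's reputation divided
by the stake-weighted geometric mean of the peripherals' reputations, which turns out to
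equal one throughout. The center therefore concedes as she would against a single AG
opponent with that mean reputation. The common terminal time, the phases and the initial
concessions all follow.

The proof covers existence, uniqueness, the complete description of play and the payoff
comparisons, for all priors and stakes (Propositions 1, A.1, 2 and 3 of KS). The only
outside result it uses is AG's solution of the two-player game, which KS build into their
model. An independent final argument shows that uniqueness holds among arbitrary
concession-time distributions.

\subsection{Related Literature}

The model, the equilibrium and the payoff comparisons are due to KS. None of their lemmas
is invoked here, but several ingredients have counterparts in their paper. The marginal
gains \eqref{eq:m} are the expressions in their indifference conditions. The geometric mean
of the \emph{priors} appears in their formula for the center's initial concession. Their
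Lemmas 7 and 8 argue, for particular rankings, that a peripheral's lead would persist, and
their Lemma 9 integrates the center's indifference condition up to the terminal time. What
is new is the monotonicity of the peripherals' payoffs, the single maximum that handles all
rankings at once, and the use of the geometric mean as an identity along the whole path. KS
also report in a footnote that uniqueness extends to equilibria with finitely many atoms;
Proposition~\ref{prop:regular} needs no such condition.

The arguments against gaps and atoms adapt standard ones for two-player wars of attrition
\citep{HWW,AG}. Unique equilibria in which players become active at different dates also
arise in \citet{Kambe} and \citet{Li}. In those models one exit ends the game, whereas here
a peripheral's exit leaves a bilateral dispute whose value depends on current beliefs.

Sections~\ref{sec:model} and~\ref{sec:benchmark} describe the game and its bilateral
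benchmark. Section~\ref{sec:main} states the main results, Section~\ref{sec:vanishing}
treats small priors, and Section~\ref{sec:robust} removes the regularity restriction. The
Appendix contains the proofs.

\section{Model}\label{sec:model}

The game is that of KS.\footnote{Their $\pi_{iC}$, $z_k(0)$, $z_k(0^+)$ and $\lambda^{AG}$
are $\pi_i$, $p_k$, $z_k(0)$ and $\lambda$ here. They normalize $\pi_B=1$.}

\paragraph{Players and negotiations.}
The center $C$ (she) bargains with each peripheral $i\in\{A,B\}$ (he) over a surplus
$\pi_i>0$. Put $\pi_C=\pi_A+\pi_B$ and $w_i=\pi_i/\pi_C$. Throughout, $i$ is a peripheral,
$j$ is the other peripheral, and $k$ is any player.

\paragraph{Time, actions and payoffs.}
A dispute ends when one of its parties concedes, which can happen at any $t\ge0$ and is
seen by everyone. The conceding party gets the share $1-\alpha$ and the other gets
$\alpha\in(\frac12,1)$. Simultaneous concessions give each one half, and perpetual
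disagreement gives zero. Payoffs are discounted at rate $r>0$, and $C$ adds hers across
disputes. Players can react to a concession without delay.

\paragraph{Types and information.}
Player $k$ is behavioral with probability $p_k\in(0,1)$ and rational otherwise. Types are
private and independent. A behavioral player concedes in no dispute. A player's
\emph{reputation} is the public probability that he or she is behavioral. Label the
peripherals so that $p_A\ge p_B$.

\paragraph{Equilibrium and continuation games.}
Equilibrium means weak perfect Bayesian equilibrium, with continuation play specified as in
KS. Once one dispute is settled, the other follows the bilateral equilibrium of
Section~\ref{sec:benchmark} at the current reputations, extended by continuity to
reputations $0$ and $1$. In particular, a center who concedes to one peripheral has
reputation zero and concedes to the other at once.

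\paragraph{Strategies in the no-concession subgame.}
It remains to choose, possibly at random, a \emph{plan}: a date in $[0,\infty]$ at which to
concede if nobody has done so earlier. The center's plan also says whether she concedes to
one peripheral or to both. Let $F_k(t)$ be the probability that $k$ is rational and picks a
date at most $t$, and let $S_k=1-F_k$. If nobody has conceded up to and including $t$,
player $k$'s reputation is
\[
z_k(t)=p_k/S_k(t).
\]
As in KS, uniqueness refers to $(F_A,F_B,F_C)$.

\paragraph{Regularity.}
A profile is \emph{regular} if each $F_k$ is absolutely continuous apart from a possible
atom at $0$. The hazard rates $\lambda_k=F_k'/S_k=(\log z_k)'$ then exist almost everywhere
(a.e.). KS restrict attention to regular profiles whose densities are also piecewise
continuous.

\section{Benchmark: Two separate negotiations}\label{sec:benchmark}

Write $x^+=\max\{x,0\}$ and $\lambda=r(1-\alpha)/(2\alpha-1)$. A rational player with stake
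$\pi$ earns the \emph{premium} $u$ if his or her expected payoff is
$\pi[(1-\alpha)+(2\alpha-1)u]$.

\begin{AGtheorem}[AG, Proposition 1, with equal demands and discount rates]
A single dispute between players with reputations $x,y\in(0,1)$ has a unique equilibrium.
They concede at time $0$ with probabilities $(1-x/y)^+$ and $(1-y/x)^+$ respectively, and
then at hazard rate $\lambda$ until both reputations reach one. Each player's premium is
the probability that the opponent concedes at time $0$.
\end{AGtheorem}

If the two disputes were conducted in isolation, the premia would therefore be
\begin{equation}\label{eq:bench}
u_i^{AG}=(1-p_C/p_i)^+,\qquad u_C^{AG}=w_A(1-p_A/p_C)^++w_B(1-p_B/p_C)^+ .
\end{equation}

\section{Analysis and Main Result}\label{sec:main}

Define the peripherals' mean reputation, its prior value, and three constants:
\begin{gather*}
\bar z=z_A^{w_A}z_B^{w_B},\qquad \bar p=p_A^{w_A}p_B^{w_B},\\
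q=\max\{p_C,\bar p\},\qquad
T=\frac1\lambda\log\frac1q,\qquad
t^*=\frac1\lambda\Big(\log\frac{p_A}{q}\Big)^+ .
\end{gather*}

\begin{proposition}[Equilibrium structure]\label{prop:structure}
There is exactly one regular equilibrium. Its reputations on $[0,T]$ are determined by
\begin{equation}\label{eq:path}
z_C(t)=\bar z(t)=qe^{\lambda t},\qquad z_A(t)=\max\{p_A,\,qe^{\lambda t}\}.
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] All three reputations first reach one at $T<\infty$.
\item[(ii)] We have $t^*<T$, and $t^*>0$ if and only if $p_A>\max\{p_B,p_C\}$. On
$(0,t^*)$, $z_B<z_C<z_A=p_A$ and $(\lambda_A,\lambda_B,\lambda_C)=(0,\lambda/w_B,\lambda)$.
\item[(iii)] On $[t^*,T]$ the three reputations coincide, and on $(t^*,T)$ every hazard
rate is $\lambda$.
\item[(iv)] The time-$0$ atoms and the length of the first phase are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
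 & F_A(0) & F_B(0) & F_C(0) & \lambda t^*\\ \hline
p_C\le\bar p & 0 & 0 & 1-p_C/\bar p & w_B\log(p_A/p_B)\\
\bar p\le p_C\le p_A & 0 & 1-(\bar p/p_C)^{1/w_B} & 0 & \log(p_A/p_C)\\
p_A\le p_C & 1-p_A/p_C & 1-p_B/p_C & 0 & 0
\end{array}
\]
\end{enumerate}
\end{proposition}

Parts (i)--(iv) are read off \eqref{eq:path}, using $F_k=1-p_k/z_k$. To match them with
Propositions 1 and A.1 of KS, note that $1/w_B=1+\pi_A/\pi_B$ and
\begin{equation}\label{eq:ratio}
(\bar p/p_C)^{1/w_B}=(p_B/p_C)\,(p_A/p_C)^{\pi_A/\pi_B}.
\end{equation}
The first two values of $t^*$ in the table are their catch-up times $\tilde t_B$ and
$\tilde t_C$, and their condition $\tilde t_C>\tilde t_B$ says that $p_C<\bar p$.

Let $u_k^*$ denote player $k$'s equilibrium premium. Payoffs are increasing in premia, so
the next result contains Proposition 2 of KS.

\begin{proposition}[Equilibrium payoffs]\label{prop:payoffs}
If $p_A\le\max\{p_B,p_C\}$, then $u_k^*=u_k^{AG}$ for every $k$. If $p_A>\max\{p_B,p_C\}$,
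then:
\begin{enumerate}
\item[(i)] $u_A^*<u_A^{AG}$;
\item[(ii)] $u_B^*=(1-p_C/\bar p)^+\ge u_B^{AG}$, strictly if and only if $p_C<\bar p$, and
hence strictly whenever $p_C\le p_B$;
\item[(iii)] $u_C^*=w_B\big(1-(\bar p/p_C)^{1/w_B}\big)^+\le u_C^{AG}$, strictly if and
only if $p_C>p_B$.
\end{enumerate}
\end{proposition}

When $p_A>\max\{p_B,p_C\}$, raising $\pi_A$ raises both $\bar p$ and the right side of
\eqref{eq:ratio}. It therefore weakly increases $B$'s payoff gain and $C$'s payoff loss.

\section{Vanishing priors with fixed ratios}\label{sec:vanishing}

Let $\pi_A=\pi_B=1$ and
$(p_A,p_B,p_C)=(\kappa_A\kappa_B\varepsilon,\,\varepsilon,\,\kappa_B\varepsilon)$ with
$\kappa_A,\kappa_B>1$. By Proposition~\ref{prop:payoffs} and \eqref{eq:ratio}, the center's
payoff falls short of the benchmark by
\[
(2\alpha-1)\Big[1-\frac1{\kappa_B}-\Big(1-\frac{\kappa_A}{\kappa_B}\Big)^+\Big]
=(2\alpha-1)\,\frac{\min\{\kappa_A,\kappa_B\}-1}{\kappa_B}>0
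\]
for every admissible $\varepsilon$, and hence in the limit. Player $A$ loses strictly.
Player $B$ gains weakly, and strictly exactly when $p_C<\bar p$, that is, when
$\kappa_A>\kappa_B$. This is Proposition 3 of KS.

\section{Discussion and robustness}\label{sec:robust}

Regularity rules out atoms at positive dates and concessions spread over a set of Lebesgue
measure zero. Equilibrium already rules out both.

\begin{proposition}[Regularity is automatic]\label{prop:regular}
Every equilibrium is regular. Hence \eqref{eq:path} is the only equilibrium, with no
restriction on $(F_A,F_B,F_C)$.
\end{proposition}

This strengthens the theorem of KS. The proofs of Propositions~\ref{prop:structure}
and~\ref{prop:payoffs} do not use it.

\appendix
\section{Appendix: Proofs}

\subsection{Notation and Preliminaries}

\paragraph{The value of waiting.}
Put
\[
g_i=(1-z_C/z_i)^+,\qquad h_i=(1-z_i/z_C)^+ .
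\]
If $j$ alone concedes at $t$, then in the remaining dispute $i$ earns the premium $g_i(t)$
and $C$ earns $h_i(t)$. If $C$ concedes, a waiting peripheral earns the premium $1$.

Let $u_k(t)$ be $k$'s time-$0$ premium from waiting through date $t$ and conceding just
afterwards if nobody else has conceded. Let $\sigma$ be the earliest date chosen by another
player. Per unit of stake, $k$ receives $1-\alpha$ at $\min\{\sigma,t\}$ and, if
$\sigma\le t$, also $2\alpha-1$ times the premium earned at $\sigma$. Since
$\mathbb E\,e^{-r\min\{\sigma,t\}}=1-r\int_0^te^{-rs}\Pr(\sigma>s)\,ds$, we obtain, for any
profile,
\begin{equation}\label{eq:u}
\begin{aligned}
u_i(t)&=\int_{[0,t]}e^{-rs}\Big\{S_j(s-)\,dF_C+S_C\,g_i\,dF_j-\lambda S_jS_C\,ds\Big\},\\
u_C(t)&=\int_{[0,t]}e^{-rs}\Big\{\sum_{i}\big[w_iS_j(s-)+w_jS_jh_j\big]\,dF_i
        -\lambda S_AS_B\,ds\Big\}.
\end{aligned}
\end{equation}
Here $S_k(0-)=1$, and we set $u_k(0-)=0$. Each $u_k$ is right-continuous and can jump only
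upward.

A plan with date $t$ yields between $u_k(t-)$ and $u_k(t)$, depending on ties. The supremum
over plans is therefore $u_k^*=\sup u_k$, and in equilibrium almost every plan that $k$
uses attains it. A peripheral who concedes at $t$ collects at most half of a jump of $u_i$
at $t$, because a tie gives him at best half the surplus. Thus, in equilibrium,
\begin{equation}\label{eq:tie}
\text{$i$ has no atom at a date where $u_i$ jumps, in particular where $C$ has an atom.}
\end{equation}

\paragraph{Marginal gains.}
In a regular profile, $u_k$ is absolutely continuous on $[0,\infty)$ and continuous at
$\infty$. By \eqref{eq:u}, $u_k'$ is a.e.\ a positive multiple of $m_k$, where
\begin{equation}\label{eq:m}
\begin{aligned}
m_i&=\lambda_C+\lambda_jg_i-\lambda,\\
m_C&=\lambda_A(w_A+w_Bh_B)+\lambda_B(w_B+w_Ah_A)-\lambda .
\end{aligned}
\end{equation}
Let $E_k\subset[0,\infty]$ be the closed support of the date chosen by the rational type of
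$k$. In a regular equilibrium every point of $E_k$ maximizes $u_k$, by continuity. Hence,
for a.e.\ $t>0$,
\begin{equation}\label{eq:foc}
\lambda_k(t)>0\ \Longrightarrow\ t\in E_k\ \Longrightarrow\ m_k(t)=0 .
\end{equation}
Say that $k$ is \emph{active} at $t$ if $\lambda_k(t)>0$, and \emph{has started} by $t$ if
$F_k(t)>0$. A player who is active at $t>0$ has started by $t$.

\paragraph{Proof roadmap.}
Lemma~\ref{lem:end} provides an end date, and Lemma~\ref{lem:wait} shows that a peripheral
who has started stays indifferent until then. Lemmas~\ref{lem:lead} and~\ref{lem:mean}
treat the two monotone ratios.

\subsection{Proof of Proposition~\ref{prop:structure}}

In the four lemmas, fix a regular equilibrium, and let $E=E_A\cup E_B\cup E_C$ and
$\tau=\max E$.

\begin{lemma}\label{lem:end}
We have $\tau<\infty$ and $z_k(\tau)=1$ for all $k$. At a.e.\ $t\in(0,\tau)$ some
peripheral is active.
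\end{lemma}

\begin{proof}
Suppose $s\in(0,\tau)\setminus E$, and let $t\le\infty$ be the next point of $E$. All three
$u_k$ strictly decrease on $[s,t]$, so $t$ maximizes none of them, a contradiction. Thus
$(0,\tau)\subset E$, and by \eqref{eq:foc} some $m_k$ vanishes at a.e.\ date in $(0,\tau)$.
The coefficients of the hazards in \eqref{eq:m} are at most one, so
\[
(\log z_Az_Bz_C)'=\lambda_A+\lambda_B+\lambda_C\ge\lambda\quad\text{a.e.\ on }(0,\tau).
\]
Reputations are at most one, so $\tau<\infty$. Every rational type concedes by $\tau$, so
$z_k(\tau)=1$. The display also shows that someone is active. If it is $C$, then $m_C=0$
requires an active peripheral as well.
\end{proof}

\begin{lemma}\label{lem:wait}
At a.e.\ $t\in(0,\tau)$, every peripheral $i$ who has started has $m_i(t)=0$.
\end{lemma}

\begin{proof}
If $i$ is active, then $m_i=0$. If not, then $j$ is active and
$0=m_j=\lambda_C-\lambda\le m_i$. So $u_i$ is nondecreasing on $[0,\tau]$. If $i$ has
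started by $t$, then $u_i$ attains its maximum in $[0,t]$ and is therefore constant on
$[t,\tau]$.
\end{proof}

\begin{lemma}\label{lem:lead}
If a peripheral $i$ has started by $t\in[0,\tau]$, then $z_i(t)\le z_C(t)$.
\end{lemma}

\begin{proof}
Let
\[
L(t)=\max\Big(\{1\}\cup\{z_i(t)/z_C(t): i\text{ has started by }t\}\Big).
\]
Since $L(\tau)=1$, it is enough to show that $L$ is nondecreasing. It is absolutely
continuous except for a possible upward jump when each peripheral starts, so we need only
$L'\ge0$ a.e. Where $L$ takes its minimum value $1$, this is clear. At almost every other
date, $L'/L=\lambda_i-\lambda_C$ for a peripheral $i$ who has started and attains the
maximum. For him $g_i>0$, $h_i=0$, and $m_i=0$ by Lemma~\ref{lem:wait}. We claim that
\[
\lambda_j+\lambda_ih_j\le\lambda_i .
\]
This is immediate if $\lambda_j=0$. If $\lambda_j>0$, then $j$ has started, so
$g_j\le g_i$. Also $m_j=m_i=0$, so $\lambda_ig_j=\lambda_jg_i>0$. Hence $h_j=0$ and
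$\lambda_j\le\lambda_i$, which proves the claim.

If $\lambda_C=0$, then $L'\ge0$. Otherwise $m_C=0$, and together with $m_i=0$ and the claim
this gives
\[
\lambda_C\le\lambda=w_i\lambda_i+w_j(\lambda_j+\lambda_ih_j)\le\lambda_i .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mean}
On $[0,\tau]$, we have $\lambda_C=\lambda$ a.e.\ and $z_C=\bar z$ everywhere.
\end{lemma}

\begin{proof}
At a.e.\ date some peripheral $i$ is active. He has $g_i=0$ by Lemma~\ref{lem:lead}, so
$m_i=0$ says that $\lambda_C=\lambda$. Thus $C$ is active, and $m_C=0$ says that
\[
\big(\log(z_C/\bar z)\big)'=\lambda-w_A\lambda_A-w_B\lambda_B
=w_B\lambda_Ah_B+w_A\lambda_Bh_A\ge0 .
\]
The ratio $z_C/\bar z$ ends at one, so $z_C\le\bar z$ throughout. Whenever $i$ is active we
now have $z_i\le z_C\le\bar z$. Since $\bar z$ is a mean of $z_i$ and $z_j$, this forces
$z_j\ge z_C$, that is, $h_j=0$. The derivative above therefore vanishes a.e., and
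$z_C=\bar z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
\textbf{Uniqueness.}
The common value $z_C(0)=\bar z(0)$ is at least $p_C$ and at least $\bar p$. By
\eqref{eq:tie}, either $C$ has no atom at $0$ or neither peripheral has one, so this value
is $q$. Lemma~\ref{lem:mean} now gives $z_C=\bar z=qe^{\lambda t}$, and $z_C(\tau)=1$ gives
$\tau=T$. By Lemma~\ref{lem:lead},
\[
p_i\le z_i\le\max\{p_i,z_C\}.
\]
When $z_C\le p_A$, this gives $z_A=p_A$. When $z_C>p_A\ge p_B$, both $z_A$ and $z_B$ are at
most their mean $z_C$, so both equal it. This is \eqref{eq:path}.

\medskip\noindent\textbf{Existence.}
By (i)--(iv), the path \eqref{eq:path} has nonnegative atoms and hazards and exhausts every
rational type at $T$. It thus defines a regular profile, in which we let $C$ concede to
both peripherals together. On $[0,T]$ we have $g_B=h_A=0$, and on $[t^*,T]$ also
$g_A=h_B=0$. Substituting into \eqref{eq:m},
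\[
(m_A,m_B,m_C)=
\begin{cases}
(\lambda g_A/w_B,\,0,\,0)&\text{on }(0,t^*),\\
(0,\,0,\,0)&\text{on }(t^*,T),\\
(-\lambda,-\lambda,-\lambda)&\text{on }(T,\infty).
\end{cases}
\]
So $u_A$ is maximal on $[t^*,T]$, and $u_B$ and $u_C$ are maximal on $[0,T]$. These
intervals contain all the dates used, since $A$ has an atom only if $t^*=0$.

A plan with date $t>0$ yields exactly $u_k(t)$. A plan with date $0$ yields at least $0$,
so it remains to check that $u_k(0)=0$ whenever $k$ has an atom. If $C$ has one, the
peripherals have none. If $i$ has one, then $F_C(0)=0$ and $g_i(0)=0$. In both cases
\eqref{eq:u} gives $u_k(0)=0$.

Conditioning on no concession before $t$ changes the payoffs of the remaining plans by an
increasing affine map, so the prescribed plans stay optimal. A rational player who is still
waiting at or after $T$ concedes at once, which is optimal because $u_k$ decreases from $T$
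on. After a concession, play follows the bilateral equilibrium.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:payoffs}}

\begin{proof}
Evaluate \eqref{eq:u} at the maximizers $t^*$ for $A$ and $0$ for $B$ and $C$. Using
$\lambda_C=\lambda$, $g_B=h_A=0$ and $F_A(0)h_B(0)=0$, we get
\begin{gather*}
u_A^*=F_C(0)+\int_{[0,t^*]}e^{-rs}S_C\,g_A\,dF_B,\\
u_B^*=F_C(0),\qquad u_C^*=w_AF_A(0)+w_BF_B(0).
\end{gather*}

Suppose $p_A\le\max\{p_B,p_C\}$. Then $t^*=0$ and $g_A(0)=0$, so the integral vanishes.
Either $p_C\ge p_A$ or $p_C<p_A=p_B=\bar p$. The third and first rows of the table,
respectively, reproduce \eqref{eq:bench}.

Suppose $p_A>\max\{p_B,p_C\}$. The first two rows give the formulas in (ii) and (iii). The
comparison in (ii) follows from $\bar p>p_B$. That in (iii) follows from
$u_C^{AG}=w_B(1-p_B/p_C)^+$ and the fact that \eqref{eq:ratio} exceeds $p_B/p_C$. For (i),
on $[0,t^*]$ we have $S_Cg_A=p_C/z_C-p_C/p_A\le p_C/q-p_C/p_A$. This bound is positive and
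$dF_B$ has total mass less than one, so
\[
u_A^*<\Big(1-\frac{p_C}{q}\Big)+\Big(\frac{p_C}{q}-\frac{p_C}{p_A}\Big)=u_A^{AG}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:regular}}

\begin{proof}
Fix any equilibrium, and recall that \eqref{eq:u} and \eqref{eq:tie} do not require
regularity. Call $k$ \emph{quiet} at $t>0$ if $F_k$ is constant on some interval
$(t-\varepsilon,t]$. Each of the following makes $k$ quiet at $t$:
\begin{enumerate}
\item[(a)] $u_k$ jumps at $t$ and $k$ has no atom at $t$;
\item[(b)] both other players are quiet at $t$;
\item[(c)] $k$ is a peripheral, $g_k(t)=0$, and $C$ is quiet at $t$.
\end{enumerate}
Under (a), $u_k<u_k^*$ just before $t$. Under (c), $g_k$ is nondecreasing on some
$(t-\varepsilon,t]$ and so vanishes there. Under (b) or (c), then, \eqref{eq:u} shows that
$u_k$ strictly decreases on such an interval, which therefore contains no optimal date.

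\medskip\noindent\textbf{Step 1: there is no atom at $t>0$.}
If $C$ has an atom at $t$, both peripherals are quiet by \eqref{eq:tie} and (a). Then $C$
is quiet by (b), a contradiction. If a peripheral $j$ has an atom at $t$, then $u_C$ jumps,
so $C$ is quiet by (a). Player $i$ is quiet as well, by \eqref{eq:tie} and (a) if
$g_i(t)>0$ and by (c) otherwise. Then $j$ is quiet by (b), again a contradiction. All the
functions in \eqref{eq:u} are thus continuous on $(0,\infty)$. In particular, a date at
which a player is not quiet maximizes that player's $u$.

\medskip\noindent\textbf{Step 2: $F_k$ is absolutely continuous on $(0,\infty)$.}
Suppose $k$ is not quiet at $s>0$. By (b), some player $\ell\ne k$ is not quiet at $s$;
take $\ell=C$ if possible. If $k$ and $\ell$ are both peripherals, then $C$ is quiet, and
(c) gives $g_\ell(s)>0$. In every case the coefficient of $dF_k$ in the formula for
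$u_\ell$ exceeds some $c>0$ near $s$. Since $s$ maximizes $u_\ell$,
\[
0\ge u_\ell(t)-u_\ell(s)\ge c\,[F_k(t)-F_k(s)]-\lambda(t-s)
\]
for $t>s$ close to $s$. As $F_k$ is bounded, $s$ belongs for some integer $n$ to the
relatively closed set
\[
D_n=\{s>0: F_k(t)-F_k(s)\le n(t-s)\text{ for all }t\ge s\}.
\]
For any interval $(x,y)$ and any $s\in D_n\cap(x,y)$, the $dF_k$-mass of $[s,y)$ is at most
$n(y-x)$. The same bound then holds for the mass of $D_n\cap(x,y)$. So $dF_k$ gives no mass
to Lebesgue-null subsets of $D_n$. At positive dates outside $\bigcup_nD_n$, player $k$ is
quiet. These dates lie in countably many intervals on which the continuous function $F_k$
is constant, so they carry no mass either.
\end{proof}

\end{document}
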